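\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\BOm}{\mathcal{B}^\Omega}
\newcommand{\COm}{\mathcal{C}^\Omega}
\newcommand{\Cores}{\mathcal{C}^\pm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Wz}{\mathscr{W}_0}
\newcommand{\Hs}{\dot{\mathscr{W}}^{1,2}}
\newcommand{\yh}{\hat y}
\newcommand{\ah}{\hat\alpha}
\newcommand{\ph}{\hat\varphi}
\newcommand{\yb}{\bar y}
\newcommand{\bt}{\tilde\beta}
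\newcommand{\Dp}{D^\perp}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stable screw dislocation configurations: a short proof]{A short proof of the existence of stable screw dislocation configurations in an anti--plane lattice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hudson and Ortner showed that if an anti--plane lattice model has one strongly stable screw dislocation, then every well--separated arrangement of dislocations in the full lattice or in a convex lattice polygon is realised by a strongly stable equilibrium. We give a short, self--contained proof. The residual of a superposition of cores is estimated pointwise using a discrete stress function, and its stability follows by adding up a single inequality on disjoint balls. The resulting constants do not depend on the domain at all.
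\end{abstract}
\maketitle

\section{Introduction}

Crystals deform plastically through the motion of dislocations. Linear elasticity describes the field of a dislocation away from its core \cite{HL}, and predicts that dislocations exert forces on one another and are drawn towards free surfaces. In a lattice, a weak force of this kind need not move a core. One therefore expects many metastable states containing dislocations.

Several works make this precise for screw dislocations under anti--plane deformation, using the discrete framework of Ariza and Ortiz \cite{AO}. A single stable dislocation in the infinite lattice is constructed in \cite{HO14}, and local minimisers in bounded domains are obtained in \cite{ADGP} under structural conditions on the potential. Hudson and Ortner \cite{HO15} treat any smooth even periodic potential which admits one strongly stable core. They construct equilibria with any finite number of well--separated dislocations, together with an error estimate. Their scheme was adapted to point defects in \cite{OW}. For the piecewise quadratic potential, Hudson \cite{H17} constructs the equilibria explicitly from Green's functions of the dual lattice, and Buze \cite{Buze} extends this construction to a cracked crystal.

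Here we give a simpler proof of the main theorem of \cite{HO15}. The original argument truncates the cores and the test functions, and integrates by parts along each period of the lattice boundary. It proves stability by two concentration--compactness arguments, one of them along a sequence of domains. It also relies on the regularity theory for lattice defects of \cite{EOS} and on elliptic estimates in convex polygons \cite{Fromm,Grisvard}. We know of no other proof for general potentials. The argument below needs none of these steps. Its only outside tools are Fourier series, textbook properties of harmonic functions in the plane, and the minimisation of a convex function on a ball.

\subsection{Outline}
The model is described in \S\ref{sec:prelim}, and the result, Theorem~\ref{th:main}, is stated in \S\ref{sec:main}. In \S\ref{sec:anc} we prove two facts about a single core. Existence is proved in \S\ref{sec:exist}, for the full lattice and for polygons together, and \S\ref{sec:global} shows that the equilibria are not global minimisers.

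One correction to the statement is needed. For polygons, the expansion displayed in \cite[Theorem 3.3(2)]{HO15} leaves out a boundary corrector which is present in the proof given there. We include this term, and show in \S\ref{sec:needed} that the estimate is false without it. All references to \cite{HO15} are to the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{The lattice}
We identify $\R^2$ with $\mathbb C$, put $a_l:=e^{\ii(l-1)\pi/3}$, and consider the triangular lattice
\[
\La:=\tfrac13(a_1+a_2)+\Z a_1+\Z a_2 .
\]
A \emph{bond} $b=(\xi,\eta)$ is a pair of nearest neighbours. Its midpoint is $x_b$, and $r_b:=1+|x_b|$. A \emph{1--form} is a real function of bonds which changes sign when the bond is reversed. Sums, the norms $\|\cdot\|_p$ and the inner product $\ip\cdot\cdot$ count each bond once.

A \emph{cell} $C$ is an elementary triangle, oriented anticlockwise, with barycentre $x^C$. For a 1--form $\gamma$ we write $\curl\gamma(C):=\int_{\partial C}\gamma=\sum_{b\in\partial C}\gamma_b$. The cell with barycentre $0$ is $C_0$. Let $G^C$ be whichever of the maps $x\mapsto x-x^C$ and $x\mapsto e^{\ii\pi/3}(x-x^C)$ preserves $\La$, and let $H^C$ be its inverse. These maps also act on bonds and cells, and they preserve orientation.

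\subsection{Convex crystal domains}
A \emph{convex lattice polygon} is a finite set $\Om=\La\cap\conv(\Om)$ containing the vertices of $C_0$. For such a set, $U$ is the interior of $\conv(\Om)$ and $d(x):=\dist(x,\partial U)$. Throughout, $\Om$ is either $\La$ or a convex lattice polygon. The bonds and cells with all their vertices in $\Om$ form the sets $\BOm$ and $\COm$, and $W^\Om$ is the union of the closed cells in $\COm$.

\subsection{Deformations and Burgers vector}
For $y:\Om\to\R$ and $b=(\xi,\eta)\in\BOm$, set $Dy_b:=y(\eta)-y(\xi)$. Working modulo constants, let $\Wz(\Om)$ consist of the functions $v$ for which $Dv$ has bounded support, and $\Hs(\Om)$ of those for which $Dv\in\ell^2(\BOm)$.

Let $[Dy]$ be the set of 1--forms $\alpha$ on $\BOm$ with $|\alpha_b|\le\frac12$ and $\alpha\equiv Dy \pmod\Z$. (In \cite{HO15} a tie--breaking rule is added on boundary bonds; our conclusions hold without it.) The set of \emph{cores} of $\alpha$ is $\Cores[\alpha]:=\{C\in\COm:\curl\alpha(C)\ne0\}$. When it is finite, the \emph{net Burgers vector} is $B[y]:=\sum_{C\in\COm}\curl\alpha(C)$.

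\subsection{Dislocation configurations}
A \emph{configuration} is a set $\D=\{(C_j,s_j)\}_{j=1}^N$ of distinct cells $C_j\in\COm$ with signs $s_j=\pm1$. We write $x^j:=x^{C_j}$ and
\[
L_\D:=\min_{j\ne k}\dist(C_j,C_k),\qquad S_\D:=\min_j\dist(C_j,\partial W^\Om),
\]
where $L_\D=\infty$ if $N=1$, and $S_\D=\infty$ if $\Om=\La$. Note that $|x^j-x^k|\ge L_\D$ for $j\neq k$. In a polygon we also have $d(x^j)\ge S_\D$, because $W^\Om\subset\overline U$.

\subsection{Stress functions}
A 1--form $\sigma$ is \emph{balanced in $\Om$} if $\ip\sigma{Dv}=0$ for all $v\in\Wz(\Om)$. For a function $\varphi$ on the cells of $\La$, define
\[
\Dp\varphi_b:=\sqrt3\,\big(\varphi(\text{cell to the right of }b)-\varphi(\text{cell to the left of }b)\big).
\]
If $\varphi$ or $\gamma$ has finite support, rearranging the sum gives
\begin{equation}\label{eq:parts}
\ip{\Dp\varphi}{\gamma}=-\sqrt3\sum_C\varphi(C)\curl\gamma(C).
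\end{equation}
Since $\curl Dv=0$, every $\Dp\varphi$ is balanced in $\La$. If $\varphi$ vanishes outside $\COm$, then $\Dp\varphi$ vanishes outside $\BOm$, and so it is balanced in $\Om$. Conversely, every $\sigma$ balanced in $\La$ has the form $\Dp\varphi$. Indeed, the prescribed increments of $\varphi$ sum to zero around each hexagon of the dual lattice, and the plane is simply connected.

Let $F$ be holomorphic near the closed disc of radius $\frac12$ about $x_b$, and evaluate $\re F$ on cells at their barycentres. Then, with an absolute constant $c$ and suprema taken over the disc,
\begin{equation}\label{eq:CR}
\big|D(\im F)_b-\Dp(\re F)_b\big|\le c\min\big\{\sup|F''|,\ \sup|F'''|\big\}.
\end{equation}
To see this, let $a$ be the direction of $b$. The endpoints of $b$ are $x_b\pm a/2$ and the adjacent barycentres are $x_b\pm\ii a/(2\sqrt3)$. Hence both terms are central difference approximations of $\im(aF'(x_b))$.

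\section{Main results}\label{sec:main}

\subsection{Energy and equilibria}
Let $\psi\in C^4(\R)$ be even and 1--periodic, and set $\mu:=\psi''(0)$. Energies are compared through
\[
E^\Om(y;\tilde y):=\sum_{b\in\BOm}\big[\psi(Dy_b)-\psi(D\tilde y_b)\big],\qquad y-\tilde y\in\Wz(\Om).
\]

\begin{definition}
A displacement $y$ is a \emph{locally stable equilibrium} if $E^\Om(y+v;y)\ge0$ for all $v\in\Wz(\Om)$ with $\|Dv\|_2$ sufficiently small. It is \emph{globally stable} if this holds for all $v\in\Wz(\Om)$. A locally stable equilibrium is \emph{strongly stable} if, for some $\lambda>0$,
\begin{equation}\label{eq:strong}
\sum_{b\in\BOm}\psi''(Dy_b)(Dv_b)^2\ge\lambda\|Dv\|_2^2\qquad\text{for all }v\in\Wz(\Om).
\end{equation}
\end{definition}

At a locally stable equilibrium the first variation vanishes, which says that the stress $\psi'(Dy)$ is balanced.

\subsection{Strong stability assumption}
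Let $\yh(x):=\frac1{2\pi}\arg x$, with the branch cut along the positive real axis. The hypothesis of \cite{HO15} is the following.
\begin{description}
\item[(STAB)] For some $u\in\Hs(\La)$, the displacement $\yh+u$ is a strongly stable equilibrium in $\La$.
\end{description}
We fix such a $u$ and its constant $\lambda$ in \eqref{eq:strong}. We also fix a finite set of cells $A$ which contains $\Cores[\alpha]$ for every $\alpha\in[D(\yh+u)]$.

\subsection{Existence result}
If $\Om$ is a polygon, the \emph{boundary corrector} $\yb\in H^1(U)$ is the solution, unique up to a constant, of
\begin{equation}\label{eq:neumann}
\Delta\yb=0\ \text{ in }U,\qquad \nabla\yb\cdot\nu=-\sum_js_j\nabla\yh(\cdot-x^j)\cdot\nu\ \text{ on }\partial U.
\end{equation}
Here $\nu$ is the outer normal and $\nabla\yh$ is continued smoothly across the cut. If $\Om=\La$, we set $\yb:=0$.

\begin{theorem}\label{th:main}
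Assume {\rm(STAB)} and let $N\ge1$. There are constants $L_0,S_0,c$, depending only on $N$ and the fixed data $\psi,u,A$, with the following property. Let $\Om$ be $\La$ or a convex lattice polygon, and let $\D$ be a configuration of $N$ dislocations with $L_\D\ge L_0$ and $S_\D\ge S_0$. Then there is a strongly stable equilibrium $z$ in $\Om$ such that:
\begin{enumerate}
\item The regions $H^{C_j}(A)$ meet neither each other nor the boundary, and every $\alpha\in[Dz]$ satisfies
\[
\Cores[\alpha]\subset\bigcup_jH^{C_j}(A),\qquad\int_{\partial H^{C_j}(A)}\alpha=s_j\quad(j=1,\dots,N).
\]
In particular, $B[z]=\sum_js_j$.
\item There is $w\in\Hs(\Om)$ with
\[
z=\sum_js_j(\yh+u)\circ G^{C_j}+\yb+w,\qquad\|Dw\|_2\le c\big(L_\D^{-1}+S_\D^{-1/2}\big).
\]
\item If $N\ge2$ or $\Om\ne\La$, then $z$ is not globally stable.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.3]{HO15}, with two changes.

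First, $S_0$ and $c$ are there allowed to depend on the \emph{index} of the boundary, which is the greatest length of a period of $\partial W^\Om$ along a side of $U$. This dependence turns out to be unnecessary.

Second, $\yb$ appears in (2). It is part of the approximate solution used in \cite[\S6]{HO15}, so (2) is the estimate established there. If $\yb$ is absorbed into $w$, the bound still holds for $\|Dw\|_\infty$, by \eqref{eq:small}. It fails for $\|Dw\|_2$, by Proposition~\ref{pr:needed}. For $\Om=\La$ the two statements of (2) are identical.
\end{remark}

\subsubsection{Strategy of the proof}
As in \cite{HO15}, we correct an approximate solution. Ours is the expression in (2) with $w=0$, without any truncation.
\begin{itemize}
\item \emph{Residual.} We write down a balanced stress close to the stress of the approximate solution. In $\La$, it is the sum of the exact stresses of the individual cores. In a polygon, we add a harmonic function to the stress function of each core, and then set the result to zero outside the crystal.
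\item \emph{Stability.} A single core is stable on a fixed large ball with no boundary condition imposed. This inequality can be summed over the cores.
\item \emph{Correction.} The energy is uniformly convex near the approximate solution, and we minimise it there.
\item \emph{Global instability.} In a polygon we remove all the dislocations. In $\La$ we move one of them.
\end{itemize}

Several ingredients have earlier sources. Lattice duality for screw dislocations is used in \cite{AO,H17,Buze}, and measuring an error against a balanced stress goes back to Prager and Synge \cite{PS}. The link between $\yb$ and the Dirichlet Green's function is exploited in \cite{HO15}. The gradient bound in Lemma~\ref{le:corr} is classical for convex domains; see \cite{Fromm}. The decay of $Du$ in Lemma~\ref{le:core} is known from \cite{EOS,HO15}, and our proof is a short version of the Green's function argument of \cite{EOS}. The stability argument is a form of Neumann bracketing \cite[\S XIII.15]{RS}. The logarithmic interaction in \S\ref{sec:global} is the usual renormalised energy; see \cite{ADGP}.

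\section{Ancillary results}\label{sec:anc}

From now on, the constants in $\lesssim$ and $O(\cdot)$, and those denoted by $c$, depend only on $N$, $\psi$ and $u$ unless we say otherwise. Put $h(t):=\psi'(t)-\mu t$. Since $\psi$ is even and has bounded derivatives, $h$ is odd and
\begin{equation}\label{eq:taylor}
\big|\psi(t)-\psi(0)-\tfrac\mu2t^2\big|\lesssim t^4,\qquad|h(t)|\lesssim|t|^3,\qquad|h'(t)|\lesssim t^2\qquad(t\in\R).
\end{equation}

\subsection{The linear elastic strain}
Define $\ah_b:=\frac1{2\pi}\int_b\mathrm d\arg$. Then $\ah\equiv D\yh\pmod\Z$ and $\curl\ah=\mathbf 1_{C_0}$. Moreover $|\ah_b|\lesssim r_b^{-1}$, and $\ah\notin\ell^2$ because $|\nabla\yh(x)|=1/(2\pi|x|)$. Let $\ph(C):=\frac1{2\pi}\log|x^C|$ for $C\ne C_0$, and $\ph(C_0):=0$. Applying \eqref{eq:CR} to local branches of $\frac1{2\pi}\log x$ gives
\begin{equation}\label{eq:lin}
|\ah_b-\Dp\ph_b|\lesssim r_b^{-3}.
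\end{equation}
The strain of the stable core is
\[
\theta:=\ah+Du .
\]
It is congruent to $D(\yh+u)$ modulo $\Z$, tends to zero at infinity, and satisfies $\curl\theta=\mathbf 1_{C_0}$.

\subsection{Regularity of the corrector}
We begin with two standard facts about the lattice, whose proof we include. The first also appears in \cite{OS}.

\begin{lemma}\label{le:proj}
The space $X:=D\Hs(\La)$ is the closure of $D\Wz(\La)$ in $\ell^2$. The orthogonal projection $P$ onto $X$ satisfies
\[
|(Pf)_b|\lesssim\sum_{b'}(1+|x_b-x_{b'}|)^{-2}|f_{b'}|.
\]
\end{lemma}

\begin{proof}
View a 1--form $f$ as the three functions $f_l(\xi):=f_{(\xi,\xi+a_l)}$, $l=1,2,3$, and take Fourier series. The symbol of $D$ is $p(\omega)=(e^{\ii\omega\cdot a_l}-1)_{l=1}^3$. It vanishes on the dual torus only at $\omega=0$, and $|p(\omega)|$ is comparable to $|\omega|$ there.

A form $f\in\ell^2$ is orthogonal to $D\Wz(\La)$ exactly when $p^*\hat f=0$ almost everywhere. So the closure of $D\Wz(\La)$ consists of those $f$ with $\hat f$ parallel to $p$ almost everywhere. Every $f\in X$ has this property, since differences commute and hence $p_l\hat f_m=p_m\hat f_l$. Conversely, elements of the closure are curl--free, so they lie in $X$.

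The symbol of $P$ is therefore $pp^*/|p|^2$, whose derivatives of order $m$ are $O(|\omega|^{-m})$. Split it smoothly into pieces supported where $|\omega|$ is comparable to $2^{-n}$, $n\ge0$. After three integrations by parts, the kernel of the $n$th piece at $\xi$ is $O\big(4^{-n}(1+2^{-n}|\xi|)^{-3}\big)$. The sum over $n$ is $O\big((1+|\xi|)^{-2}\big)$.
\end{proof}

\begin{lemma}\label{le:core}
We have $\mu\ge\lambda$ and $|Du_b|\lesssim r_b^{-2}$. Moreover, $\psi'(\theta)=\mu\Dp\varphi$ for a function $\varphi$ satisfying
\begin{equation}\label{eq:phi}
|\varphi(C)-\ph(C)|\lesssim(1+|x^C|)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=\mathbf 1_{\{\xi\}}$ in \eqref{eq:strong} and letting $|\xi|\to\infty$ gives $\mu\ge\lambda$. As $\psi'(\theta)$ is balanced, it equals $\mu\Dp\varphi$ for some $\varphi$. Set
\[
f:=Du-\Dp(\varphi-\ph)=-\mu^{-1}h(\theta)-(\ah-\Dp\ph).
\]
By \eqref{eq:taylor} and \eqref{eq:lin}, $|f_b|\lesssim r_b^{-3}+|Du_b|^3$, so $f\in\ell^1$. Since $Du\in X$ and $Du-f$ is balanced, $Du=Pf$.

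Let $M(R):=\sup_{|x_b|\ge R}|Du_b|$, which tends to zero as $R\to\infty$. Split $f$ at radius $R\geq1$. Use the kernel bound on the inner part, and $\|Pg\|_\infty\le\|g\|_2$ on the outer part. This gives
\[
M(2R)\lesssim R^{-2}\|f\|_1+\|f\mathbf 1_{\{|x_b|\ge R\}}\|_2\lesssim R^{-2}+M(R)^2\|Du\|_2 .
\]
For large $R$ we deduce $M(2R)\le cR^{-2}+\frac18M(R)$, that is, $(2R)^2M(2R)\le4c+\frac12R^2M(R)$. Hence $R^2M(R)$ is bounded, which is the claimed decay.

It follows that $\Dp(\varphi-\ph)=Du-f=O(r_b^{-2})$. Any two cells in the annulus $R\le|x|\le4R$ are joined by a chain of $O(R)$ adjacent cells outside the disc of radius $R/2$. So the oscillation of $\varphi-\ph$ on this annulus is $O(R^{-1})$. Summing over dyadic $R$, and adding a constant to $\varphi$, we obtain \eqref{eq:phi}.
\end{proof}

\subsection{Stability on a ball}
In the next lemma it is important that $v$ satisfies no boundary condition.

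\begin{lemma}\label{le:ball}
For all sufficiently large $\rho$, we have $\psi''(\theta_b)\ge\lambda/2$ when $|x_b|>\rho$, and
\[
\sum_{|x_b|\le\rho}\psi''(\theta_b)(Dv_b)^2\ge\frac\lambda2\sum_{|x_b|\le\rho}(Dv_b)^2\qquad\text{for every }v:\La\to\R .
\]
\end{lemma}

\begin{proof}
Let $q_b:=\psi''(\theta_b)-\lambda/2$. At infinity $q_b\to\mu-\lambda/2\ge\lambda/2$, so $q_b\ge\lambda/4$ outside a finite set $K$ of bonds. This proves the first claim.

Suppose that $\sum_{|x_b|\le\rho_n}q_b(Dv^n_b)^2<0$ for some functions $v^n$ and radii $\rho_n\to\infty$. Then $Dv^n$ cannot vanish on $K$, so we may assume $\sum_{b\in K}(Dv^n_b)^2=1$. It follows that
\[
\frac\lambda4\sum_{b\notin K,\ |x_b|\le\rho_n}(Dv^n_b)^2\le\max_{b\in K}|q_b| .
\]
Along a subsequence, $Dv^n$ therefore converges on every bond to some $\gamma\in\ell^2$. This limit is curl--free and nonzero on $K$, so $\gamma\in X\setminus\{0\}$. Fatou's lemma, applied outside $K$, gives $\sum_bq_b\gamma_b^2\le0$. But (STAB) and Lemma~\ref{le:proj} give $\sum_bq_b\gamma_b^2\ge\frac\lambda2\|\gamma\|_2^2>0$, a contradiction.
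\end{proof}

We fix one such $\rho$, so large that also $|\theta_b|<\frac12$ for $|x_b|>\rho$, and that the cells of $A$ lie in the disc of radius $\rho$ about $0$.

\section{Proof of existence}\label{sec:exist}

Write $L:=L_\D$, $S:=S_\D$ and $\delta:=L^{-1}+S^{-1}$. We assume throughout that $L,S\ge2\rho+10$.

\subsection{The continuum boundary corrector}
In this subsection $\Om$ is a polygon. Since $U$ is bounded and convex, there is a holomorphic function $F_j$ on $U$ whose real part extends continuously to $\overline U$ and equals $-\frac1{2\pi}\log|x-x^j|$ on $\partial U$. Set
\[
g_j(x):=-\tfrac1{2\pi}\log|x-x^j|-\re F_j(x),\qquad\yb^j:=\im F_j,\qquad m_j(x):=\frac1{d(x^j)+|x-x^j|}.
\]
Thus $g_j$ is the Dirichlet Green's function of $U$ with pole $x^j$.

\begin{lemma}\label{le:corr}
For $x\in U\setminus\{x^j\}$,
\[
0<g_j(x)\le\frac{d(x)}{\pi|x-x^j|},\qquad|F_j'(x)|\le2m_j(x),\qquad|F_j''(x)|\le\frac{8m_j(x)}{d(x)}.
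\]
In particular $\yb^j$ is Lipschitz on $\overline U$. The function $\yb=\sum_js_j\yb^j$ solves \eqref{eq:neumann}.
\end{lemma}

\begin{proof}
Take a supporting line of $U$ at a boundary point nearest to $x$. Let $x^*$ be the reflection of $x$ in this line, so that $|x^*-x|=2d(x)$. By the maximum principle, $g_j$ is positive and is bounded by the Green's function of the half--plane containing $U$. Hence
\[
g_j(x)\le\frac1{2\pi}\log\frac{|x^*-x^j|}{|x-x^j|}\le\frac1{2\pi}\log\Big(1+\frac{2d(x)}{|x-x^j|}\Big)\le\frac{d(x)}{\pi|x-x^j|}.
\]

If $d(x)<d(x^j)/2$, then $g_j$ is positive and harmonic in the disc of radius $d(x)$ about $x$. Harnack's gradient estimate gives $|\nabla g_j(x)|\le2g_j(x)/d(x)$, so
\[
|F_j'(x)|=|\nabla\re F_j(x)|\le\Big(\frac2\pi+\frac1{2\pi}\Big)\frac1{|x-x^j|}\le\frac1{|x-x^j|}
\]
near $\partial U$. By the maximum modulus principle, $|(x-x^j)F_j'(x)|\le1$ and $|F_j'(x)|\le1/d(x^j)$ throughout $U$. Together these give $|F_j'|\le2m_j$.

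Since $d(x)\le1/m_j(x)$, we have $m_j\le2m_j(x)$ on the disc of radius $d(x)/2$ about $x$. Cauchy's estimate on this disc gives the bound on $F_j''$.

Finally, $\yh(\cdot-x^j)+\yb^j$ is locally a harmonic conjugate of $-g_j$, which vanishes on $\partial U$. By Schwarz reflection and the Cauchy--Riemann equations, its normal derivative vanishes on each open side of $U$. As $\nabla\yb^j$ is bounded, \eqref{eq:neumann} follows.
\end{proof}

The only other information we need about the boundary is the following count.

\begin{lemma}\label{le:sum}
$\displaystyle\sum_{b\in\BOm}\Big(\frac{m_j(x_b)}{1+d(x_b)}\Big)^2\lesssim S^{-1}$.
\end{lemma}

\begin{proof}
The summand changes by a bounded factor between $x_b$ and an endpoint of $b$, so we may sum over sites $\xi\in\Om$ instead. For $l=1,\dots,6$, let $t_l(\xi)$ be the least integer $t\ge1$ with $\xi+ta_l\notin\Om$. Some $a_l$ makes an angle of at most $\pi/6$ with the outer normal of a supporting line nearest to $\xi$. For this $l$ we have $t_l(\xi)\le2(1+d(\xi))$. Therefore
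\[
(1+d(\xi))^{-2}\le4\sum_{l=1}^6t_l(\xi)^{-2}.
\]
Fix $l$ and a lattice line $\Gamma$ parallel to $a_l$. By convexity, $t_l$ takes each value at most once on $\Gamma\cap\Om$. Also $m_j\le(S+\dist(x^j,\Gamma))^{-1}$ on $\Gamma$. The lines $\Gamma$ are equally spaced, so
\[
\sum_{\xi\in\Om}\frac{m_j(\xi)^2}{t_l(\xi)^2}\lesssim\sum_\Gamma\big(S+\dist(x^j,\Gamma)\big)^{-2}\lesssim S^{-1}.\qedhere
\]
\end{proof}

\subsection{Analysis of the predictor}
We now treat both kinds of domain, with $\yb^j:=0$ if $\Om=\La$. Put $\theta^j:=\theta\circ G^{C_j}$ and
\[
z_0:=\sum_js_j(\yh+u)\circ G^{C_j}+\yb,\qquad\beta:=\sum_js_j\big(\theta^j+D\yb^j\big).
\]
Then $\beta\equiv Dz_0\pmod\Z$, so $\beta$ may replace $Dz_0$ inside $\psi$ and its derivatives.

For $b\in\BOm$, let $j=j(b)$ be the index of a point $x^j$ nearest to $x_b$, and set
\[
\beta^\circ_b:=s_j\theta^j_b,\qquad\bar r_b:=1+|x_b-x^j| .
\]
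Note that $\sum_b\bar r_b^{-4}\lesssim1$. For $k\ne j(b)$ we have $|x_b-x^k|\ge L/2$. Lemmas~\ref{le:core} and~\ref{le:corr} therefore give
\begin{equation}\label{eq:small}
|\beta^\circ_b|\lesssim\bar r_b^{-1},\qquad|\beta_b-\beta^\circ_b|\le\sum_{k\ne j(b)}|\theta^k_b|+\sum_k|D\yb^k_b|\lesssim\min\{\delta,\bar r_b^{-1}\}.
\end{equation}

\begin{lemma}\label{le:res}
There is a 1--form $\sigma$, balanced in $\Om$, with $\|\psi'(\beta)-\sigma\|_2\lesssim L^{-1}+S^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\sigma^j:=\psi'(\theta^j)+\mu D\yb^j$. The linear terms cancel in $\psi'(\beta)-\sum_ks_k\sigma^k$. Since $h$ is odd, \eqref{eq:taylor} and \eqref{eq:small} give
\[
\Big|\psi'(\beta_b)-\sum_ks_k\sigma^k_b\Big|=\Big|h(\beta_b)-h(\beta^\circ_b)-\sum_{k\ne j(b)}s_kh(\theta^k_b)\Big|\lesssim\delta\,\bar r_b^{-2}.
\]
The right--hand side has $\ell^2$ norm $O(\delta)$. If $\Om=\La$, each $\sigma^k$ is balanced and the proof is complete.

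If $\Om$ is a polygon, define
\[
\Phi_j(C):=\begin{cases}\varphi\big(G^{C_j}(C)\big)+\re F_j(x^C),&C\in\COm,\\0,&\text{otherwise.}\end{cases}
\]
Then $\sigma:=\mu\sum_js_j\Dp\Phi_j$ is balanced in $\Om$. By Lemma~\ref{le:sum}, it suffices to prove
\begin{equation}\label{eq:point}
\big|\sigma^j_b-\mu(\Dp\Phi_j)_b\big|\lesssim\frac{m_j(x_b)}{1+d(x_b)}\qquad(b\in\BOm).
\end{equation}

Suppose first that $d(x_b)\ge2$. Both cells adjacent to $b$ then belong to $\COm$. As $\psi'(\theta)=\mu\Dp\varphi$, the left--hand side of \eqref{eq:point} equals $\mu|D(\im F_j)_b-\Dp(\re F_j)_b|$. The bound follows from \eqref{eq:CR} and the estimate for $F_j''$.

Suppose next that $d(x_b)<2$. Then $|x_b-x^j|\ge d(x^j)-2$, so $|x_b-x^j|^{-1}\lesssim m_j(x_b)$. Hence $|\sigma^j_b|\lesssim m_j(x_b)$. If $C\in\COm$ is adjacent to $b$, then
\[
\Phi_j(C)=(\varphi-\ph)\big(G^{C_j}(C)\big)-g_j(x^C)=O\big(m_j(x_b)\big),
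\]
by \eqref{eq:phi} and the estimate for $g_j$. On all other cells adjacent to $b$, $\Phi_j$ vanishes. This proves \eqref{eq:point}.
\end{proof}

\subsection{Stability of the predictor}
Let $K_j$ be the set of bonds with $|x_b-x^j|\le\rho$. These sets are disjoint and contained in $\BOm$, and $\beta^\circ=s_j\theta^j$ on $K_j$. Recall that $\psi''$ is even. Apply the inequality of Lemma~\ref{le:ball} on each $K_j$, and its pointwise bound on all remaining bonds. Adding these gives
\begin{equation}\label{eq:stab}
\sum_{b\in\BOm}\psi''(\beta^\circ_b)(Dv_b)^2\ge\frac\lambda2\|Dv\|_2^2\qquad\text{for all }v\in\Hs(\Om).
\end{equation}

\subsection{Conclusion of the proof of parts (1) and (2)}
Fix $\epsilon\in(0,\frac14)$ so small that $\epsilon\|\psi'''\|_\infty\le\lambda/4$ and
\begin{equation}\label{eq:gap}
\dist(\theta_b,\tfrac12+\Z)\notin(0,\epsilon]\qquad\text{for every bond }b.
\end{equation}
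This is possible because $\theta_b\to0$ at infinity. By \eqref{eq:small} and Lemma~\ref{le:res}, we may choose $L_0$ and $S_0$ so that
\[
\|\beta-\beta^\circ\|_\infty\le\epsilon/2,\qquad\tau:=\|\psi'(\beta)-\sigma\|_2<\lambda\epsilon/16 .
\]

\subsubsection{Proof of (2)}
On the Hilbert space $D\Hs(\Om)\subset\ell^2(\BOm)$, consider
\[
J(\gamma):=\sum_{b\in\BOm}\big[\psi(\beta_b+\gamma_b)-\psi(\beta_b)-\sigma_b\gamma_b\big].
\]
Since $\psi'(\beta)-\sigma\in\ell^2$ and $\psi''$, $\psi'''$ are bounded, $J$ is well defined and of class $C^2$. On the ball $\|\gamma\|_2\le\epsilon/2$ we have $\|\beta+\gamma-\beta^\circ\|_\infty\le\epsilon$. By \eqref{eq:stab}, the Hessian of $J$ is therefore at least $\lambda/4$ there. Thus $J$ is convex on this ball, and
\[
J(\gamma)\ge\tfrac\lambda8\|\gamma\|_2^2-\tau\|\gamma\|_2 .
\]
Let $Dw$ minimise $J$ over the ball. From $J(Dw)\le J(0)=0$ we get $\|Dw\|_2\le8\tau/\lambda<\epsilon/2$, so the minimiser is interior.

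Set $z:=z_0+w$. As $\sigma$ is balanced,
\[
E^\Om(z+v;z)=J(Dw+Dv)-J(Dw)\qquad\text{for }v\in\Wz(\Om).
\]
Hence $z$ is a strongly stable equilibrium, with constant $\lambda/4$. The bound on $Dw$ follows from Lemma~\ref{le:res}.

\subsubsection{Proof of (1)}
The regions $H^{C_j}(A)$ lie within distance $\rho$ of the points $x^j$, so they meet neither each other nor the boundary. Put $\bt:=\beta+Dw$. Given $\alpha\in[Dz]$, the 1--form $n:=\bt-\alpha$ is integer--valued, and $|\beta^\circ_b-n_b|\le\frac12+\epsilon$. By \eqref{eq:gap}, in fact $|\beta^\circ_b-n_b|\le\frac12$.

Outside $\bigcup_jK_j$ we have $|\beta^\circ_b|<\frac12$, so $n$ vanishes there. We may thus write $n=\sum_js_j\,n^j\circ G^{C_j}$, where $n^j$ is integer--valued, is supported in $\{|x_b|\le\rho\}$, and satisfies $\theta-n^j\in[D(\yh+u)]$. Gradients are curl--free, so
\[
\curl\alpha=\sum_js_j\,\big(\curl(\theta-n^j)\big)\circ G^{C_j}\qquad\text{on }\COm .
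\]
Each function $\curl(\theta-n^j)$ is supported in $A$, by the choice of $A$. Its sum over all cells is $1$, since $\curl\theta=\mathbf 1_{C_0}$ and $n^j$ has finite support. This proves (1).

\section{Failure of global stability}\label{sec:global}

It remains to prove (3), for which we may increase $L_0$ and $S_0$. We do not assume that $\psi$ has its minimum at $0$. Recall that $\bt\equiv Dz\pmod\Z$. By \eqref{eq:small} and (2), $\|\bt\|_4\lesssim1$.

\subsection{Finite lattice polygons}
Here $-z\in\Wz(\Om)$, and \eqref{eq:taylor} gives
\[
E^\Om(0;z)\le-\tfrac\mu2\|\bt\|_2^2+c .
\]
Since $\theta\notin\ell^2$, we can choose $R$ so that the $\ell^2$ norm of $\theta$ on $\{|x_b|\le R\}$ exceeds $1+(2c/\mu)^{1/2}$. For $L_0$ and $S_0$ large, the bonds with $|x_b-x^1|\le R$ belong to $\BOm$ and have $j(b)=1$. On these bonds the $\ell^2$ norm of $\bt-s_1\theta^1$ is $O(R\delta+\|Dw\|_2)$, which we may assume is at most $1$. Then $E^\Om(0;z)<0$.

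\subsection{The infinite lattice}
Let $N\ge2$. We estimate the change in energy when the $j$th dislocation is moved to another cell $C'$, with barycentre $x'$. Write $\ah^C:=\ah\circ G^C$ and set
\[
\gamma:=\ah^{C'}-\ah^{C_j},\qquad\Delta:=\sum_b\big[\psi(\bt_b+s_j\gamma_b)-\psi(\bt_b)\big].
\]

\subsubsection{Admissibility of the move}
In this paragraph only, constants may depend on $x^j$ and $x'$. Let $v(x):=\frac1{2\pi}\operatorname{Arg}\frac{x-x'}{x-x^j}$, using the principal value. Then $Dv\equiv\gamma\pmod\Z$. Far from the origin, $v=O(|x|^{-1})$ and $Dv_b=\gamma_b=O(r_b^{-2})$. In particular $\gamma\in\ell^{4/3}$, and the functions $v_R:=v\mathbf 1_{\{|x|\le R\}}\in\Wz(\La)$ satisfy $\|Dv_R-Dv\|_{4/3}\to0$. Now $|\psi(a+t)-\psi(a)|\lesssim|a||t|+t^2$, and $\bt,\gamma\in\ell^4$. By H\"older's inequality, the sum defining $\Delta$ converges and
\[
E^\La(z+s_jv_R;z)\to\Delta\qquad\text{as }R\to\infty .
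\]
It therefore suffices to choose $j$ and $C'$ with $\Delta<0$.

\subsubsection{The change in energy}
Since $\|\bt\|_4+\|\gamma\|_4\lesssim1$, \eqref{eq:taylor} gives
\begin{equation}\label{eq:quad}
\Delta\le\mu\Big(s_j\ip\bt\gamma+\tfrac12\|\gamma\|_2^2\Big)+c .
\end{equation}
Let $\kappa:=\sqrt3/(2\pi)$. We claim that for every cell $C$,
\begin{equation}\label{eq:log}
\ip{\ah^C}\gamma=\kappa\log\frac{1+|x^C-x^j|}{1+|x^C-x'|}+O(1).
\end{equation}
By \eqref{eq:lin}, replacing $\ah^C$ with $\Dp(\ph\circ G^C)$ costs $O(1)$. We then apply \eqref{eq:parts}, with $\curl\gamma=\mathbf 1_{C'}-\mathbf 1_{C_j}$. This is legitimate because cutting off $\ph\circ G^C$ at radius $R$ changes the left--hand side of \eqref{eq:parts} by a quantity of order $R^{-1}\log R$, which tends to zero. The claim follows.

Taking $C=C'$ and $C=C_j$ in \eqref{eq:log} yields $\|\gamma\|_2^2=2\kappa\log(1+|x'-x^j|)+O(1)$. Also $\|\bt-\sum_ks_k\ah^{C_k}\|_2\lesssim1$. We insert these facts into \eqref{eq:quad}. The term $k=j$ cancels $\frac12\|\gamma\|_2^2$ up to $O(1)$, and we obtain
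\begin{equation}\label{eq:move}
\Delta\le\mu\kappa\sum_{k\ne j}s_js_k\log\frac{1+|x^k-x^j|}{1+|x^k-x'|}+c\big(1+\log(1+|x'-x^j|)\big)^{1/2}.
\end{equation}

\subsubsection{Choice of the move}
If all the signs agree, take $j=1$ and let $|x'|\to\infty$. The right--hand side of \eqref{eq:move} tends to $-\infty$.

Otherwise, choose $j$ and $l$ with $s_j=-s_l$ so that $t:=|x^j-x^l|$ is least, and take $C'=C_l$. The term $k=l$ of the sum equals $-\log(1+t)$. Consider any other $k\ne j$.
\begin{itemize}
\item If $s_k=s_j$, then $|x^k-x^l|\ge t$, and so $|x^k-x^j|\le2|x^k-x^l|$.
\item If $s_k=-s_j$, then $|x^k-x^j|\ge t$, and so $|x^k-x^l|\le2|x^k-x^j|$.
\end{itemize}
In both cases the $k$th term is at most $\log2$. Hence
\[
\Delta\le-\mu\kappa\log(1+t)+c\big(1+\log(1+t)\big)^{1/2}.
\]
Since $t\ge L_0$, this is negative when $L_0$ is large. The proof of Theorem~\ref{th:main} is complete.\qed

\section{Necessity of the boundary corrector}\label{sec:needed}

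This section is not needed for the proof of the theorem. It justifies the presence of $\yb$ in (2). For $n\equiv1\pmod 3$, the dilated triangle $nC_0$ has its vertices in $\La$, so $\Om_n:=\La\cap nC_0$ is a convex lattice polygon. Its sides follow nearest--neighbour directions, so its index does not depend on $n$. For $\D=\{(C_0,1)\}$ we have $L_\D=\infty$ and $S_\D\to\infty$. The estimate in (2) without $\yb$ would thus contradict the following.

\begin{proposition}\label{pr:needed}
If $\yh+u+w_n$ is a locally stable equilibrium in $\Om_n$ for all large $n\equiv1\pmod3$, then $\liminf_n\|Dw_n\|_2>0$.
\end{proposition}

\begin{proof}
The function $\nabla\yh\cdot\nu$ is not identically zero on $\partial C_0$. So there is a smooth function $V$, vanishing near $0$, with
\[
I:=\int_{C_0}\nabla\yh\cdot\nabla V\,\mathrm dx=\int_{\partial C_0}V\,\nabla\yh\cdot\nu\,\mathrm ds\ne0 .
\]
Let $v_n:=V(\cdot/n)$ on $\Om_n$. Then $\|Dv_n\|_2$ is bounded. On the support of $Dv_n$, Lemma~\ref{le:core} gives $\psi'(\theta)=\mu\ah+O(n^{-2})$, with a constant depending on $V$. Convergence of Riemann sums now shows that $\ip{\psi'(\theta)}{Dv_n}\to\sqrt3\,\mu I$. On the other hand, $\psi'(\theta+Dw_n)$ is balanced in $\Om_n$, so
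\[
|\ip{\psi'(\theta)}{Dv_n}|\le\|\psi''\|_\infty\|Dw_n\|_2\|Dv_n\|_2 .
\]
As $\mu I\ne0$, the claim follows.
\end{proof}

\end{document}
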